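\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\begin{document}
\title{Blind Robots in the Plane and in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A blind robot in an unknown subgraph of a lattice follows a fixed sequence of directions, ignoring any direction that is blocked. Leader and Spink asked whether one sequence can explore every subgraph of $\Z^2$. David and Tiba found a sequence that works when arbitrary horizontal edges are missing, provided that the missing vertical edges are finitely many and lie in consecutive columns.

We remove the condition on the columns. We also allow infinitely many missing vertical edges in a single column. Both extensions were conjectured by David and Tiba. The same sequence explores every connected subgraph of a sector of angle less than $\pi$. In the opposite direction, we show that for $d\ge200$ no sequence explores every subgraph of $\Z^d$, or even every path. The question for arbitrary subgraphs of $\Z^2$ remains open.
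\end{abstract}

\maketitle

\section{Introduction}

A recurring task in automata theory is to steer a system whose state cannot be observed. Synchronising words do this for a known finite automaton. The universal traversal sequences of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR} explore all connected regular graphs of a given size and degree at once. For infinite graphs even the existence of such sequences is unclear. The basic instance is a question of Leader and Spink, recorded in \cite{DT} and also posed in \cite[Problem 4.4]{Aru}.

\begin{que}\label{q}
A robot stands at a vertex of an unknown subgraph of $\Z^2$. On receiving one of the instructions north, south, east, west, it crosses the corresponding edge if that edge is present, and otherwise stays put. It reports nothing. Is there an infinite sequence of instructions which, in every subgraph, takes the robot to every vertex of its component?
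\end{que}

We know of two earlier results. David and Tiba \cite[Theorem 1.4]{DT} gave a sequence for the subgraphs with arbitrary missing horizontal edges and finitely many missing vertical edges, the latter lying in consecutive columns. Aru, Groenland, Johnston, Narayanan, Roberts and Scott \cite{Aru} showed that a uniformly random sequence almost surely fails on some subgraph; they report an independent proof by Balister, Bollob\'as, Leader and Walters.

Our main result extends the theorem of David and Tiba in three directions.

\begin{thm}\label{main}
There is an infinite sequence of instructions which takes the robot to every vertex of its component infinitely often, in every subgraph of $\Z^2$ with at least one of the following properties:
\begin{enumerate}
\item only finitely many vertical edges are missing;
\item all missing vertical edges lie in one column;
\item the component of the robot lies in a sector of angle less than $\pi$.
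\end{enumerate}
In each case the missing horizontal edges are arbitrary.
\end{thm}

Case (1) is conjectured at the start of \cite[Section 8]{DT}, and case (2) is \cite[Conjecture 8.1]{DT}. David and Tiba also conjecture that the answer to Question~\ref{q} is negative \cite[Conjecture 8.3]{DT}. We do not settle this, but we prove its analogue in high dimensions.

\begin{thm}\label{high}
Let $d\ge200$. For every infinite sequence of instructions in $\Z^d$ there is a finite or infinite self-avoiding path such that a robot started at its second vertex never visits its first vertex.
\end{thm}

The paper is organised as follows. Section~\ref{prelim} fixes the terminology, and Section~\ref{results} splits Theorem~\ref{main} into three statements. Section~\ref{blocks} constructs the algorithms used as building blocks. The three statements are proved in Sections~\ref{finite}, \ref{column} and~\ref{cones}, and Theorem~\ref{high} is proved in Section~\ref{highdim}. Section~\ref{open} lists what remains open.

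\section{Preliminaries}\label{prelim}

Our terminology is based on \cite{DT}. A \emph{maze} in $\Z^d$ consists of a spanning subgraph of the lattice, called the \emph{board}, and two vertices in the same component, the \emph{origin} and the \emph{destination}. The vertices and edges of this component are \emph{accessible}. An \emph{instruction} is one of $\pm e_1,\dots,\pm e_d$, and an \emph{algorithm} is a finite or infinite word of instructions. We write $|U|$ for the length of a finite algorithm $U$.

In the plane the instructions are $N,S,E,W$, with $N^{-1}=S$. For $j\in\Z$ put
\[
E_j=N^jES^j,\qquad W_j=N^jWS^j.
\]
The vertex $(x,y)$ lies in \emph{column} $x$ and has \emph{latitude} $y$. A horizontal edge of the board is a \emph{gate}. Deleting all gates splits each column into \emph{segments}. We describe a segment by its interval $[f,t]$ of latitudes, allowing $f=-\infty$ and $t=\infty$; its \emph{ends} are its bottom and top vertices, where these exist. A column is \emph{full} if it is a single segment.

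Call a set of mazes \emph{tame} if for every finite algorithm $X$ there is a finite algorithm $A$ such that, in each maze of the set, a robot following $XA$ from the origin visits the destination during $A$. The next lemma is the covering strategy of \cite[Section 4]{DT}.

\begin{lemma}\label{cover}
For any countable union of tame sets there is an algorithm which visits the destination of each of its mazes infinitely often.
\end{lemma}

\begin{proof}
List the tame sets so that each occurs infinitely often. For each in turn, append the algorithm $A$ corresponding to the word $X$ written so far.
\end{proof}

To cover a family by tame sets, we attach to each maze some \emph{data} drawn from a countable set. The data always include the origin, the destination, and an integer $p$ such that a path joins them inside $[-p,p]^d$. We then fix the data and $X$, and place one robot in each maze with these data. All robots follow $X$ and then the algorithm that we are writing. A robot is \emph{removed} once it visits the destination after $X$. Statements about robots refer to those not yet removed, and the aim is to remove them all.

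At every stage we may choose an integer $n\ge p$ such that
\begin{equation}\tag{$*$}\label{star}
\text{every robot has so far stayed inside }[-n,n]^d.
\end{equation}
In particular, each robot is joined to the origin and to the destination inside this box. To \emph{update} $n$ is to increase it so that \eqref{star} holds again.

\section{Our Results}\label{results}

Theorem~\ref{main} follows from Lemma~\ref{cover} and the next three theorems, since these allow every choice of origin and destination.

\begin{thm}\label{tfinite}
The mazes in $\Z^2$ with finitely many missing vertical edges form a countable union of tame sets.
\end{thm}

\begin{thm}\label{tcolumn}
The mazes in $\Z^2$ with at most one column that is not full form a countable union of tame sets.
\end{thm}

\begin{thm}\label{tcone}
For every $d$, the mazes in $\Z^d$ whose accessible vertices lie in a translate of a closed convex cone containing no line form a countable union of tame sets.
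\end{thm}

The proof of Theorem~\ref{tfinite} keeps the three-part plan of \cite{DT}: move the robot east of the obstacles, learn its latitude while moving it west, and finish. Its first two parts adapt theirs. The main change is in the last part, where their case analysis is replaced by a single dichotomy: either the gates to the west are eventually periodic, or nearby robots can be gathered in one column.

\section{The Building Blocks}\label{blocks}

We shall use the following \emph{monotonicity}. Two robots on the same board and at the same latitude keep equal latitudes, and never overtake one another, as long as neither is blocked by a missing vertical edge.

Let $U$ be a finite algorithm. Let $j_1,\dots,j_k$ be the latitudes at which its instructions $W$ are executed, in order, when $U$ is run from latitude $0$ in the complete lattice. Define $U^+$ to be $U$, followed by the vertical instructions that return this run to latitude $0$, followed by $E_{j_k}\cdots E_{j_1}$. Define $U^-$ in the same way with east and west exchanged.

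\begin{lemma}\label{closure}
A robot that is never blocked vertically while following $U^+$ stays within $|U|$ of its initial latitude, ends at that latitude, and does not end west of its initial column. The symmetric statement holds for $U^-$.
\end{lemma}

\begin{proof}
Only the last assertion about $U^+$ needs proof. Suppose that $U$ takes the robot from column $x_0$ to column $x_1<x_0$. For each $x\in(x_1,x_0]$ consider its last step from column $x$ to column $x-1$. These steps occur in decreasing order of $x$. The appended moves try the same gates in increasing order of $x$ and never move the robot west, so they bring it to column $x_0$ or beyond.
\end{proof}

The next lemma abstracts the nesting used in the algorithm $SME$ of \cite{DT}.

\begin{lemma}\label{schedule}
For all $k,m\ge1$ there is a finite sequence of indices from $\{1,\dots,k\}$, the \emph{schedule}, with the following property. Suppose that each of the operations $M_1,\dots,M_k$ either \emph{advances} a robot or leaves its state unchanged, and that which of these happens depends only on its state. Perform the operations according to the schedule. Then each of the first $m$ advances is made by the operation of least index able to make one. At the end, either $m$ advances have been made or no operation can make one.
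\end{lemma}

\begin{proof}
Let $Z_0$ be empty and $Z_i=(Z_{i-1}M_i)^mZ_{i-1}$. We show by induction that $Z_i$ has the property for $M_1,\dots,M_i$. Every $M_i$ comes directly after a copy of $Z_{i-1}$. At that moment either $m$ advances have been made, or no operation of smaller index can make one. In the latter case, if $M_i$ also fails, the state does not change during the rest of $Z_i$. If this never happens, at least $m$ advances are made.
\end{proof}

Fix integers $B,b\ge0$ and let $K=N^bS^{B+b}N^B$. For a segment $[f,t]$ and $y\in\Z$ put
\[
\kappa(y)=\begin{cases}\min(t,f+B)&\text{if }t-f\le B+b,\\
\text{the point of $[f+B,t-b]$ nearest to $y$}&\text{otherwise.}\end{cases}
\]
Direct calculation shows that $K$ takes the point of the segment nearest to $y$ to latitude $\kappa(y)$, that $\kappa(\kappa(y))=\kappa(y)$, and that
\begin{equation}\label{reach}
[f,t]\cap[y-B,y+b]\subseteq[\kappa(y)-B,\kappa(y)+b].
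\end{equation}
In a full column $\kappa(y)=y$. If $b=0$, then $\kappa(y)=\min(t,\max(y,f+B))$.

A \emph{westward sweep of reach $(B,b)$} consists of $K$, followed by the schedule for the operations $W_jK$ in the order $j=0,-1,\dots,-B,1,\dots,b$. We always take $m$ larger than the number of columns that any robot must cross to pass all accessible columns that are not full. For a robot at latitude $y$, the latitudes
\[
y,\ y-1,\ \dots,\ y-B,\ y+1,\ \dots,\ y+b
\]
are \emph{within reach}, and we order them as listed. Eastward sweeps are defined similarly. An \emph{inverted} sweep is obtained by exchanging $N$ and $S$, so it tries higher latitudes before lower ones.

\begin{lemma}\label{sweep}
Consider a robot after the initial $K$ of a sweep. Until it has passed all accessible columns that are not full, it behaves as follows. From latitude $y$ it leaves its segment by the first gate within reach in the direction of the sweep, and arrives at the latitude $\kappa(y)$ of the new segment. If there is no such gate, it ends the sweep where it is. After passing these columns it keeps its latitude and uses only gates within reach.
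\end{lemma}

\begin{proof}
Between operations the latitude satisfies $y=\kappa(y)$. An operation that crosses no gate leaves the robot in place: either $\kappa$ is constant on the segment, or the robot is not blocked vertically during $W_j$. If $W_j$ crosses a gate after the robot has been stopped by an end of its segment, an earlier operation crosses that gate without this happening. Hence the first operation able to cross a gate uses the first gate within reach. It then moves the robot to the point of the new segment nearest to $y$, and applies $K$. Now use Lemma~\ref{schedule}.
\end{proof}

\section{The Finite Model}\label{finite}

In this section we prove Theorem~\ref{tfinite}. If every accessible column is full, we may restore all missing vertical edges and use Theorem~\ref{tcolumn}, whose proof is independent of this section. Otherwise let $a\le a'$ be the first and last accessible columns that are not full.

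\subsection*{The cover}
Choose $h$ so that all missing vertical edges have both endpoints at latitudes in $[-h,h]$. Choose $p>h$ so that $[-p,p]^2$ meets columns $a-1$ and $a'+1$, contains paths from the origin to the destination and to every accessible end of a segment, and has the following property.
\begin{itemize}
\item[(G)] For $a-1\le x\le a'$, if a gate joins columns $x$ and $x+1$ above latitude $h$, then one does so at a latitude in $(h,p]$. The symmetric statement holds below $-h$.
\end{itemize}
There are finitely many accessible ends. By treating them in turn, we obtain a finite algorithm $L$ which visits the destination when started at any of them. The data consist of $a,a',h,p,L$, the board in a box containing $[-p,p]^2$ and all edges tried in these runs of $L$, and some further items specified in Part III.

\subsection*{Part I: moving east}
Update $n$, take $B>n+h+|L|$, and apply
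\[
N^BL^+S^{2B}L^+.
\]
A robot whose segment has a top is brought there by $N^B$, and is removed by $L$. Every other robot follows the first $L^+$ above latitude $h$, so by Lemma~\ref{closure} it does not move west. If it is then in a column that is not full, $S^{2B}$ brings it to the bottom of its segment, and it is removed. Otherwise it follows the second $L^+$ below latitude $-h$, and again does not move west.

Update $n$ and apply $E_j$ for all $|j|\le2n$. By \eqref{star}, a robot in a full column $x<a'$ has a gate to its east at a latitude in $[-n,n]$, so it moves east.

Altogether no robot has moved west, and every remaining robot that began in a column $x\le a'$ has moved strictly east. After finitely many repetitions, all robots are in columns $x>a'$.

\subsection*{Part II: resetting the latitude}
Update $n$, and apply $N^{2n}$ followed by a westward sweep of reach $(4n,0)$. Each robot starts the sweep at a latitude in $[n,3n]$, with all of $[-n,n]$ within reach. By \eqref{star} it reaches column $a'+1$, and then takes the highest gate within reach into column $a'$. By (G), the segment $[f,t]$ that it enters is determined by the data. Its new latitude is $t$ if $t$ is finite, and $f+4n$ otherwise. Thus all robots pass through the same vertex, whose latitude lies in
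\[
Y=[-h,h]\cup[4n-h,4n+h].
\]

Suppose that all robots pass through a vertex $(x,y)$ with $a\le x\le a'$ and $y\in Y$. We claim that the data determine whether they go on, and if so into which segment.
\begin{itemize}
\item If $|y|\le h$, then $[-p,y]$ is within reach. By (G), the first gate from their segment, if there is one, lies in $[-p,p]^2$.
\item If $y\ge4n-h$, then $(h,p]$ is within reach. If there is a gate at such a latitude, the first gate leads into the topmost segment of the next column. Otherwise (G) shows that the first gate within reach, if there is one, lies in $[-p,p]^2$.
\end{itemize}
This proves the claim. The new latitude $\kappa(y)$ is the same for all robots and again lies in $Y$.

There are therefore two possible outcomes. All robots may stop at the same vertex in columns $a,\dots,a'$. Its segment meets one of the paths in $[-p,p]^2$ chosen above, so a fixed route removes them all. Otherwise all robots end west of column $a$ at a common latitude, which we change to $0$.

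\subsection*{Part III: finishing}
Put $z=a-1$. All robots are now at latitude $0$ in full columns $x\le z$. For $i\ge1$, let $H_i$ be the set of latitudes of accessible gates between columns $z-i$ and $z-i+1$. The data record which of the following cases holds.

\medskip\noindent\textbf{Case (1).} \emph{The sequence $(H_i)$ is not eventually periodic.}
In particular, no $H_i$ is empty. Let $P$ be the instructions of a path from $(z,0)$ to the destination, and put $\ell=|P^+|$.

We first merge two test robots by letting one chase the other, an idea used for finite mazes in \cite{Swarm}. Place the first at $(z,0)$ and the second at $(z-\ell,0)$. Allow two kinds of move: any $W_y$ that moves the first robot, and any $E_y$ that does not move it. Allowed moves never increase the distance between the robots. Let $U$ be a sequence of allowed moves attaining the least possible distance $r$.

Suppose that $r>0$. Further allowed moves can bring the first robot to any column further west, and the distance must remain $r$. When it is in column $z-i+1$, a move $W_y$ with $y\in H_i\setminus H_{i+r}$ would reduce the distance. When it is in column $z-i$, a move $E_y$ with $y\in H_{i+r}\setminus H_i$ would do so. Hence $H_i=H_{i+r}$ for all large $i$, a contradiction. Thus $r=0$.

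Let $C=U^+$. During $C$ the first test robot retraces its steps to column $z$, which it never passes, and the second returns with it. Add $P$, $C$ and the finitely many edges involved to the data. By monotonicity and Lemma~\ref{closure}, in every maze with these data $C$ acts on the vertices $(x,0)$ with $x\le z$ as follows: it sends none of them west, it sends none beyond column $z$, and it sends all those with $x\ge z-\ell$ to $(z,0)$.

Update $n$, put $m=z+n+1$, and apply
\[
\Bigl(\prod_{|j|\le n}C^mP^+E_j\Bigr)^m.
\]
After each $C^m$, every robot is at a fixed point of $C$. It is therefore in column $z$ or west of column $z-\ell$. In the first case $P$ removes it. In the second it stays in full columns during $P^+E_j$, and ends at latitude $0$, no further west than before and not beyond column $z$. By \eqref{star}, every robot that survives one pass through the product moves at least one column east. Only $m$ columns are available, so all robots are removed.

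\medskip\noindent\textbf{Case (2).} \emph{The sequence $(H_i)$ is eventually periodic.}
Choose a gate between columns $z$ and $a$, at latitude $g$ say. The segment it enters in column $a$ has an end $v$; by symmetry, suppose that $v$ is its bottom. Let $P$ be the instructions of a path from $v$ to the destination, take $b>|g|+h+|P|$, and put
\[
D=N^gES^bP^-N^{b-g}.
\]
A robot following $D$ from $(z,0)$ is brought to $v$ and removed. A robot following $D$ from $(x,0)$ with $x<z$ is still in a column at most $z$ after the first $E$. It follows $P^-$ below latitude $-h$, so by Lemma~\ref{closure} it ends $D$ at latitude $0$ in a column at most $z$.

Choose $q>|z|+|D|$ so that every nonempty $H_i$ meets $[-q,q]$. Add to the data $D$, $q$ and the accessible part of the board in $\{x\le q,\ |y|\le q\}$. This part is eventually periodic towards the west, so it has only countably many possibilities. Under $D$, and under the moves $E_j$ with $|j|\le q$, the motion of our robots is now determined by the data.

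The robots occupy finitely many columns. Bring the easternmost ones to column $z$ by such moves $E_j$; by monotonicity no robot passes them. Then apply $D$. This reduces the number of occupied columns, and leaves all remaining robots at latitude $0$ in columns $x\le z$. Repeating the step removes every robot. This proves Theorem~\ref{tfinite}.\qed

\section{The One-Column Model}\label{column}

We now prove Theorem~\ref{tcolumn}. Translate so that every column other than column $0$ is full. In this section, \emph{segment} means a segment of column $0$, and a robot is \emph{western} if it is in a column $x<0$.

If the accessible vertices form a single segment, $N^{2n}S^{4n}$ removes every robot. Otherwise, after a reflection, the destination lies either in a column $x^*<0$ or in a segment $I$ with a west gate. If column $1$ is accessible, some accessible segment $J_0$ has gates on both sides. The data record which of these situations holds, a west gate of $I$, and a gate on each side of $J_0$. We take $p$ large enough for $[-p,p]^2$ to contain these gates.

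\subsection*{Part I: making all robots western}
Update $n$ and apply a westward sweep of reach $(2n,2n)$. By \eqref{star} and \eqref{reach}, a robot that is not western afterwards lies in a segment with no west gate at a latitude in $[-n,n]$. This segment is neither $I$ nor $J_0$. It has an east gate which either was used by the robot or lies on its path to the destination inside $[-n,n]^2$.

If column $1$ is inaccessible, we are therefore done. Otherwise update $n$. Every robot that is not western is now \emph{waiting}: it lies in a segment other than $J_0$ which has an east gate at a latitude in $[-n,n]$.

Let $\Sigma$ be an inverted westward sweep of reach $(4n,4n)$, and put
\[
M_j=N^{4n}S^jEN^{j+1}\Sigma\qquad(0\le j\le2n).
\]
We examine the effect of $M_j$ on three kinds of robot.

\emph{A western robot remains western.} If the instruction $E$ takes it into a segment, it is at most $2n+1$ above the entry gate when $\Sigma$ starts. By \eqref{reach}, it leaves to the west.

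\emph{A robot in a segment above $J_0$ becomes western or ends in a segment above $J_0$.} Suppose that $E$ takes it out through a gate at latitude $\gamma$. That gate is below it and within reach when $\Sigma$ starts, so it re-enters column $0$ at latitude at least $\gamma$.

\emph{A robot waiting below $J_0$} lies in a segment with top $t\in[-n,n]$. It is within $4n$ of the top, and remains so after any $M_j$ that does not take it out of the segment. Thus $N^{4n}$ brings it to the top, and the effect of $M_j$ depends only on its segment. Say that $M_j$ advances it if it ends in another segment or becomes western. Let $t-j_0$ be the latitude of the highest east gate of its segment, so that $j_0\le2n$. For $j<j_0$, the only possible advance is to become western. The operation $M_{j_0}$ takes it to $(1,t+1)$, and then into the next higher segment with an east gate. Either this segment is below $J_0$, in which case the robot becomes western or again waits within $4n$ of the top, or it is $J_0$, in which case the robot becomes western by \eqref{reach}.

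Apply the schedule for $M_0,\dots,M_{2n}$ with $m=2n+2$. By Lemma~\ref{schedule}, every robot waiting below $J_0$ becomes western. After updating $n$, all other robots are western or waiting above $J_0$. The same procedure with north and south exchanged makes them all western.

\subsection*{Part II: a destination in column $x^*<0$}
Update $n$. By \eqref{star}, the algorithm $(\prod_{|j|\le2n}W_j)^{2n}$ brings every robot to a column $x\le x^*$. Update $n$ again, put $O=N^{2n}S^{4n}N^{2n}$, and apply
\[
O\Bigl(\prod_{|j|\le2n}E_jO\Bigr)^{2n}.
\]
Each robot moves east, one column at a time, until it reaches column $x^*$. The next $O$ removes it.

\subsection*{Part III: a destination in $I$}
Let $g$ be the latitude of the chosen west gate of $I$. After a reflection, the destination has latitude $y^*\le g$. Move all robots south of latitude $g$ and update $n$.

A \emph{round} with shift $c$ and reach $(B,b)$ consists of $N^c$, an eastward sweep and a westward sweep, both sweeps having reach $(B,b)$. We shall always have $B\ge2n\ge g-y^*$. A western robot is \emph{ready} if any two consecutive columns from its own to column $0$ are joined by a gate within reach.

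\medskip\noindent\textbf{Claim.} \emph{Suppose that after the shift a robot is ready and has latitude $y\le g$. Let $J=[f,t]$ be the segment entered by the first gate within reach between columns $-1$ and $0$, and let $y'=\kappa(y)\in J$. Then the robot ends the round ready, at latitude $y'$, with a west gate of $J$ within reach. If $y'\ge g$, it is removed.}

\begin{proof}
By Lemma~\ref{sweep} the robot enters $J$ and moves to latitude $y'$. Suppose that it then leaves by an east gate. Its latitude stays $y'$, so the westward sweep brings it back to column $1$.

Every latitude preceding its exit gate in the order belongs to $J$. This is clear if the gate is not above $y'$. If the gate is above $y'$, then $y'\ne t$, and the definition of $\kappa$ gives $y'-B\ge f$, which is again enough. Hence the robot returns through the same gate, to latitude $\kappa(y')=y'$.

Whether or not it left, its original entry gate is within reach by \eqref{reach}. It therefore leaves $J$ to the west and continues through gates within reach, so it ends ready.

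Since $y\le g$ and there is a gate at latitude $g$, the entry gate has latitude at most $g$. Thus $y'\ge g$ implies $J=I$. In that case the first $K$ executed in $I$ starts at latitude at most $g$. Its final block $N^B$ starts at latitude at most $\max(f,g-B)\le y^*$ and ends at $y'\ge y^*$, so it visits the destination.
\end{proof}

Start with a round of shift $0$ and reach $(2n,2n)$, for which all robots are ready by \eqref{star}. Then perform $2n$ rounds of shift $1$, each time replacing $(B,b)$ by $(B+1,b-1)$. This change compensates exactly for the shift, so the Claim applies to every round.

We now have $b=0$. From here on, a round with shift $c$ increases $B$ by $c$. Between rounds, each robot is ready at a latitude $y<g$, and the segment $J$ containing that latitude has a west gate within reach. Fix $R\ge n$ such that all current latitudes exceed $-R$.

Say that a round with shift $c$ advances a robot if $y$ is not the top of $J$, or if column $0$ has a west gate at a latitude in $(y,y+c]$. This depends only on the board and on $y$. If the round does not advance the robot, then $y+c<g$; the robot enters $J$ again and returns to latitude $y$. The least shift $c\ge1$ that advances it satisfies $y+c\le g$. With this shift the robot enters the segment containing latitude $y+c$, and ends at latitude $\kappa(y+c)\ge y+c$.

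Apply the schedule for the shifts $1,\dots,g+R$, with $m=g+R$. By Lemma~\ref{schedule} and the Claim, each robot rises until it reaches latitude at least $g$ and is removed. This proves Theorem~\ref{tcolumn}.\qed

\section{The Cone Model}\label{cones}

Here we use a random algorithm and a union bound, as in \cite{AKLLR}. A strong bias keeps the number of relevant boards bounded.

\begin{proof}[Proof of Theorem~\ref{tcone}]
The accessible vertices lie in a set
\[
\Omega=\{v\in\Z^d:\varphi(v)\ge |v|/C-C\},
\]
where $C$ is a positive integer and $\varphi$ is a linear functional with rational coefficients of absolute value at most $1$. Add $\varphi$ and $C$ to the data. Update $n$, and let $h$ be the maximum of $\varphi$ on $[-n,n]^d$. The set $F=\{v\in\Omega:\varphi(v)\le h+2\}$ is finite.

For $\lambda>1$, choose instructions independently, giving the unit vector $u$ probability proportional to $\lambda^{-\varphi(u)/2}$. Apart from pauses, each robot performs the random walk on its board with conductances $\lambda^{-(\varphi(v)+\varphi(w))/2}$ on the edges $vw$.

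Identify all accessible vertices outside $F$ to one vertex $Z$, and let $v$ be the robot's starting point. In a finite network, an excursion from $v$ reaches a given vertex with probability equal to the effective conductance between the two, divided by the total conductance at $v$ \cite[Chapter 2]{LP}. The probability of reaching $Z$ before the destination is therefore at most the ratio of the two effective conductances.

At most $2d|F|$ edges lead to $Z$, each of conductance at most $\lambda^{-h-1}$. By \eqref{star}, a path of at most $|F|$ edges, each of conductance at least $\lambda^{-h}$, leads to the destination. So the probability is at most $2d|F|^2/\lambda$.

The starting point and the edges meeting $F$ have only finitely many possibilities, and their number does not depend on $\lambda$. For large $\lambda$, with positive probability every robot visits the destination before leaving $F$. A finite initial part of such an outcome removes all robots.
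\end{proof}

\section{The High-Dimensional Model}\label{highdim}

To prove Theorem~\ref{high}, we select instructions that will serve as the edges of a path, in such a way that the robot can never go back. The difficulty is to make the path self-avoiding, and the next lemma deals with this. Its use of separate coordinates for different scales is reminiscent of Assouad's embedding theorem \cite{Assouad}.

We use the symmetric Lov\'asz local lemma \cite[Chapter 5]{AS}: given finitely many events of probability at most $\rho$, each mutually independent of all but at most $\Delta$ of the others, with positive probability none occurs, provided that $\mathrm e\rho(\Delta+1)\le1$.

\begin{lemma}\label{saw}
Let $d\ge200$, and let $\Lambda_1,\dots,\Lambda_m$ be lists, each consisting of $d-1$ instructions on distinct axes. Call the last entry of each list \emph{compulsory} and the others \emph{optional}. Suppose that the axis of the compulsory entry of $\Lambda_i$ does not occur in $\Lambda_{i+1}$. Then one can delete optional entries so that the remaining entries, in order, are the steps of a self-avoiding walk.
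\end{lemma}

\begin{proof}
Choose disjoint sets of axes $\Gamma,\Gamma_0,\Gamma_1$ of sizes $100,50,50$. We keep all compulsory entries, and only those optional entries selected below.

For $i=1,2,\dots,m$, keep one optional entry of $\Lambda_i$ on an axis in $\Gamma$. Choose this axis to differ from the compulsory axes of all $\Lambda_j$ with $|i-j|\le32$, and from the axes so chosen in the preceding $32$ lists. Together with the axis absent from $\Lambda_i$, this excludes at most $1+65+32<100$ axes.

Put $T_{-1}=1$ and $T_k=32^{2^k}$ for $k\ge0$. For an interval $I$ of indices, let $\sigma(I)$ be the sum of the entries kept so far in the lists $\Lambda_i$, $i\in I$. We proceed in stages $k=0,1,\dots$, for as long as $T_k\le m$. At stage $k$ we select optional entries on the axes in $\Gamma_{k\bmod2}$, using only lists whose index is divisible by $T_{k-1}$ but not by $T_{k+1}$. Call these indices \emph{slots}. Different stages of the same parity have disjoint slots. Our aim at stage $k$ is that
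\begin{equation}\label{goal}
\max_{\alpha\in\Gamma_{k\bmod2}}|\sigma(I)_\alpha|\ge4
\qquad\text{whenever }T_k\le|I|<T_{k+1}.
\end{equation}

Divide the indices into consecutive blocks of length $T_k/2$, ignoring an incomplete final block. Put $A=T_k/(2T_{k-1})$. Then $A\ge16$ and $T_{k+1}\le(2A)^4$. Each block contains at least $A-1$ slots, and we use exactly $A-1$ of them.

Suppose that the axis $\alpha\in\Gamma_{k\bmod2}$ is optional in $a_\alpha$ of these lists. Subsets of the corresponding entries have $a_\alpha+1$ different sums, whatever their signs. In each list all but two axes are optional, so $\sum_\alpha a_\alpha\ge48(A-1)$. Since $0\le a_\alpha\le A-1$, concavity of the logarithm gives
\[
\prod_\alpha(a_\alpha+1)\ge A^{48}.
\]
Thus the entries selected in a block can have at least $A^{48}$ different sums. Choose one such sum uniformly, independently for each block, and keep entries realising it.

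An interval $I$ as in \eqref{goal} contains a whole block. Conditioning on all other blocks shows that \eqref{goal} fails for $I$ with probability at most $7^{50}A^{-48}$. This event depends only on the blocks meeting $I$. Fewer than $3T_{k+1}^2\le768A^8$ of the intervals under consideration meet those blocks. Since
\[
\mathrm e\cdot768\cdot7^{50}A^{-40}<2^{152}\cdot16^{-40}<1,
\]
the local lemma gives a choice satisfying \eqref{goal}.

Later stages on the same axes use only multiples of $T_{k+1}$, and $I$ contains at most one of these. They change each relevant coordinate of $\sigma(I)$ by at most $1$. Hence, in the end, $\|\sigma(I)\|_\infty\ge3$ for every interval with $|I|\ge32$.

Consider a nonempty run of consecutive kept entries, starting in $\Lambda_i$ and ending in $\Lambda_j$, and put $I=\{i+1,\dots,j-1\}$. We check that its sum is nonzero.
\begin{itemize}
\item If $j=i$, its entries are on distinct axes.
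\item If $j=i+1$, it contains the compulsory entry of $\Lambda_i$, and no other entry on that axis.
\item If $1\le|I|<32$, it contains the optional entry of $\Lambda_{i+1}$ kept on an axis in $\Gamma$, and no other entry on that axis.
\item If $|I|\ge32$, then $\|\sigma(I)\|_\infty\ge3$, while $\Lambda_i$ and $\Lambda_j$ contribute at most $1$ each to any coordinate.
\end{itemize}
So the walk is self-avoiding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
First consider a finite algorithm $w_1\cdots w_T$. Extend it to the times $t\le0$ by repeating $e_1,\dots,e_d$, and put $w_{T+1}=e_1$.

Set $s_0=T+1$ and work backwards. Given $s_{i-1}$, take for each axis other than that of $w_{s_{i-1}}$ the last time before $s_{i-1}$ at which the axis occurs. Arrange these $d-1$ times in decreasing order, let $s_i$ be the last of them, and let $\Lambda_i$ be the corresponding list of instructions. Stop at the first $m$ with $s_m\le0$, and apply Lemma~\ref{saw}.

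Let $t_1<\dots<t_r$ be the positive times that are kept. Let $t_0$ be the largest kept time that is not positive, and put $t_{r+1}=T+1$. No run of consecutive kept instructions sums to zero. Hence there is a self-avoiding path $v_{-1},v_0,\dots,v_r$ with
\[
v_0=0,\qquad v_i-v_{i-1}=w_{t_i}\quad(0\le i\le r).
\]
Take this path as the board, and start the robot at $v_0$.

The axis of $w_{t_i}$ does not occur strictly between times $t_i$ and $t_{i+1}$. Indeed, $t_i$ is the last occurrence of this axis before some $s_j$, and $t_{i+1}\le s_j$ because $s_j$ is either kept or equal to $T+1$.

It follows by induction that from time $\max(t_i,0)$ until just before time $t_{i+1}$ the robot lies in $\{v_i,\dots,v_r\}$. It cannot step from $v_i$ to $v_{i-1}$ in this period, as that would require the instruction $-w_{t_i}$. At time $t_{i+1}$, for $i<r$, a robot at $v_i$ moves to $v_{i+1}$, and a robot at $v_{i+1}$ cannot move back. In particular, the robot never visits $v_{-1}$.

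Given an infinite algorithm, construct such a path for each finite initial part. By a diagonal argument, pass to a subsequence along which, for each $i\ge-1$, the vertex $v_i$ is eventually constant or eventually undefined. The limit is a finite or infinite self-avoiding path. Each finite part of the robot's run on it agrees with its run on one of the finite paths, so it never visits $v_{-1}$.
\end{proof}

\section{Open Problems}\label{open}

Question~\ref{q} remains open. The proof of Theorem~\ref{high} needs many spare coordinates and gives nothing in the plane. We have not tried to optimise the constant $200$.

\begin{que}
What is the least $d$ for which no algorithm solves all mazes in $\Z^d$? In particular, is it at most $3$?
\end{que}

David and Tiba conjecture that the mazes in a strip of width seven already admit no algorithm \cite[Conjecture 8.5]{DT}. A half-strip lies in a sector, so Theorem~\ref{tcone} shows that any proof of this must use both ends of the strip. On the positive side, Section~\ref{column} relies on the robot returning through the segment by which it crossed, and this can fail when two columns are not full.

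\begin{que}
Is there an algorithm which solves all mazes in $\Z^2$ whose missing vertical edges lie in two columns?
\end{que}

\end{document}
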